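\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{td}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Budur's formula for jumping numbers]{A short proof of Budur's formula for the jumping numbers of hyperplane arrangements}
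\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N. Budur \cite{Bu} gave a combinatorial formula which decides whether a rational number is a jumping number of a hyperplane arrangement. We give a short proof of it, and of his formula for the inner jumping multiplicities. The logarithmic vector fields on the wonderful model are cut out by one linear condition along each boundary divisor. This fact and a telescoping product replace the study of the successive blow-ups and of the boundary strata.
\end{abstract}

\maketitle

\section{Introduction}

The jumping numbers of a divisor are the parameters at which its multiplier ideals change (see section \ref{sec. review}). For hyperplane arrangements, the multiplier ideals were found by M. Musta\c{t}\u{a} \cite{Mu} and Z. Teitler \cite{Te}, and M. Saito showed that the jumping numbers are combinatorial invariants (see \cite{BS}). N. Budur \cite{Bu} then obtained an explicit formula from vanishing theorems and the Hirzebruch-Riemann-Roch theorem on the wonderful model of \cite{DP}. Both methods were refined in \cite{BS}.

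Budur's proof passes to the boundary strata of the model by a Mayer-Vietoris sequence. It decomposes each stratum into a product of smaller models, computes their Chern classes one blow-up at a time from the normal bundles of the centers, and traces the divisor classes of the factors back to the original model. It also relies on the presentation of the cohomology ring of the model.

In this note we keep the use of vanishing and Riemann-Roch, but none of these other steps. The Todd class of the model is read off from a description of its logarithmic vector fields. The sum over strata in the formula then collapses, by an identity of power series, to the difference of the Euler characteristics of two line bundles. We quote three theorems: Kawamata-Viehweg vanishing, Hirzebruch-Riemann-Roch, and the construction of the wonderful model.

Let $\cA$ be a nonempty central hyperplane arrangement in $\bC^n$, $n\ge 2$, with intersection lattice $L(\cA)$. Let $D=\sum_{W\in\cA}m_W\bP(W)$, with positive integers $m_W$, be a divisor of degree $d$ on $Y=\bP^{n-1}$. For a subspace $V\subset\bC^n$ write
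$$\delta(V)=\dim V,\qquad r(V)=n-\delta(V),\qquad s(V)=\sum_{V\subset W\in\cA}m_W.$$

Let $\cG$ be the union of $\{0\}$ and a building set in $L(\cA)-\{\bC^n\}$. Thus $\cA\subset\cG$, and
\begin{itemize}
\item[(B)] every intersection of members of $\cG$ is the transversal intersection of the minimal members of $\cG$ containing it.
\end{itemize}
Transversal means that the codimensions add up. A subset of $\cG$ is {\it nested} if any pairwise incomparable members $V_1,\ldots,V_k$ of it are exactly the minimal members of $\cG$ containing $V_1\cap\ldots\cap V_k$. Adding or removing $0$ does not affect this property. The main example is the {\it maximal} choice $\cG=L(\cA)\cup\{0\}-\{\bC^n\}$, whose nested subsets are the chains.

Following \cite{Bu}, put
$$a_0=\max\Big\{d-n+1,\sum_{W\in\cG-\{0\}}\max\{0,s(W)-r(W)\}\Big\}.$$
For $c\in\bQ$, let $\cS_c$ be the set of $V\in\cG-\{0\}$ with $cs(V)\in\bZ$. Put $a_V(c)=r(V)-\lceil cs(V)\rceil$ for $V\ne 0$, and $a_V(c)=-a_0$ for $V=0$.

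Take a variable $c_V$ for each $V\in\cG$. For $\cS\subset\cG$ and $W\in\cG$, let $W^\cS$ be the intersection of the members of $\cS$ which strictly contain $W$, or $\bC^n$ if there are none. Write
$$d_{\cS,W}=\delta(W^\cS)-\delta(W),\qquad c_\cS=\prod_{V\in\cS}c_V,\qquad h_W=-\sum_{W'\in\cG,\ W'\subset W}c_{W'}.$$
Let $I\subset\bQ[c_V]_{V\in\cG}$ be the ideal generated by the monomials $c_\cS$ with $\cS$ not nested, and by the polynomials
\begin{equation}\label{eq. relations}
c_\cS\, h_W^{\,d_{\cS,W}},
\end{equation}
where $\cS$ is nested, possibly empty, and $W\in\cG$ is strictly contained in every member of $\cS$. Let $Q(x)=x/(1-e^{-x})\in\bQ[[x]]$.

\begin{df}\label{def. T}
For a nested set $\cS\subset\cG-\{0\}$, possibly empty, and $W\in\cG$, put
$$
P_W^\cS=\begin{cases}
Q(h_W)^{d_{\cS,W}} & \text{if } W\in\cS\cup\{0\},\\[4pt]
Q(c_W)\left(\dfrac{Q(h_W)}{Q(h_W+c_W)}\right)^{d_{\cS,W}} & \text{otherwise.}
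\end{cases}
$$
Let $T^\cS$ be the power series obtained from $\prod_{W\in\cG}P_W^\cS$ by setting $c_{W'}=0$ whenever $\cS\cup\{W'\}$ is not nested. Its part of degree $j$ is denoted by $T_j^\cS$.
\end{df}

\begin{thm}\label{thm. main}
{\rm(\cite{Bu}-Theorem 1.3)} Let $c\in(0,1)$ be rational, and put
$$
\Phi_c=\sum_{\substack{\emptyset\ne\cS\subset\cS_c\\ \text{nested}}}\ \sum_{j=0}^{n-1-|\cS|}\frac{(-1)^{|\cS|+1}}{j!}\Big(\sum_{V\in\cG}a_V(c)c_V\Big)^{j}\,T^\cS_{n-1-|\cS|-j}\ c_\cS .
$$
Then $c$ is a jumping number of $D$ if and only if $\Phi_c\notin I$.
\end{thm}

In \cite{Bu} the components of $D$ are assumed to have a common point. We need this only for the second formula, which concerns the inner jumping multiplicities $n_{c,x}(D)$.

\begin{thm}\label{thm. inner}
{\rm(\cite{Bu}-Theorem 1.4)} Suppose that all components of $D$ pass through a point $x=\bP(V_x)$, and let $c>0$ be rational. If $V_x\notin L(\cA)$ or $cd\notin\bZ$, then $n_{c,x}(D)=0$. If $V_x\in\cG$ and $cd\in\bZ$, then modulo $I$
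$$
n_{c,x}(D)\cdot(-c_0)^{n-1}\equiv\sum_{j=0}^{n-2}\frac{1}{j!}\Big(\sum_{V\in\cG-\{0\}}a_V(c)c_V\Big)^j\,T^{\{V_x\}}_{n-2-j}\ c_{V_x}.
$$
\end{thm}

For $c\le 1$, these numbers are multiplicities in the Hodge spectrum of $D$ at $x$, by \cite{Bu03}.

\begin{rem}\label{rem. compare}
In \cite{Bu}, $T^\cS$ is written as a product of factors $P_W^{\cS,V}$ over $V\in\cS\cup\{\bC^n\}$ and $V_\cS\subset W\subsetneq V$, where $V_\cS$ is the sum of the members of $\cS$ strictly contained in $V$. Suppose that $\cG$ is maximal. The $W$ which occur are then those with $\cS\cup\{W\}$ nested. Each occurs once, with $V=W^\cS$, and $W=V_\cS$ exactly when $W\in\cS\cup\{0\}$. The substitution in Definition \ref{def. T} turns $P_W^\cS$ into $P_W^{\cS,V}$ for these $W$, and into $1$ for the others. So the two theorems are exactly those of \cite{Bu}.

The statements in \cite{Bu} also allow smaller building sets, but the description of the strata used there requires nested sets to be chains. Read literally, both statements can fail for such $\cG$; see examples (b) and (c) in section \ref{sec. examples}. Definition \ref{def. T}, and the condition $V_x\notin L(\cA)$ in place of $V_x\notin\cG$, correct this. We prove the theorems for every building set.
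\end{rem}

Several ingredients have earlier sources. The argument in section \ref{sec. bound} is M. Saito's, from \cite{Bu}-Lemma 3.2, rephrased with orders of vanishing. The statement of Proposition \ref{prop. todd} is \cite{Bu}-Corollary 4.8. Logarithmic vector fields were used by P. Aluffi \cite{Al} to compute the Chern classes of a blow-up, and R. Cheng \cite{Ch2} applies Aluffi's formula step by step to wonderful models. For maximal $\cG$, the logarithmic tangent bundle is described in \cite{BEST}-section 8 by means of a tautological bundle on the permutohedral variety (see also \cite{Ch1}); our sheaf $\cF$ plays the role of that bundle. A related telescoping, modulo the non-nested relations, compares two formulas for the tangent class in \cite{Ch2}-section 3. Bases adapted to nested sets come from \cite{DP}, and the monomials in the proof of Lemma \ref{lem. top} are those of \cite{Yu} and \cite{FY}. Our contribution is the direct proof of Proposition \ref{prop. todd}, and Lemma \ref{lem. telescope}, which eliminates the strata.

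Section \ref{sec. review} recalls the general tools, and section \ref{sec. bound} shows that every jump is visible in degree $a_0$. The theorems are proved in section \ref{sec. proof}. Section \ref{sec. examples} contains examples. The symbol $\subset$ allows equality.

\section{Review of multiplier ideals and Riemann-Roch}\label{sec. review}

In this section $X$ and $Y$ are arbitrary smooth complex projective varieties.

\medskip
\noindent{\bf Multiplier ideals.} Our reference is \cite{La}-Chapter 9. For an effective divisor $D$ on $Y$, a log resolution $\rho:X\ra Y$ of $D$, and a rational $t>0$, the ideal
$$\cJ(tD)=\rho_*\cO_X(K_{X/Y}-\lfloor t\rho^*D\rfloor)\subset\cO_Y$$
is independent of $\rho$. One calls $c$ a {\it jumping number} if $\cJ((c-\epsilon)D)\ne\cJ(cD)$ for small $\epsilon>0$. If $\rho$ also resolves the ideal of a point $x$, which pulls back to $\cO_X(-F)$, then $\cJ(tD+\eta x)$ is defined in the same way with $\lfloor t\rho^*D+\eta F\rfloor$. The {\it inner jumping multiplicity} of \cite{Bu03} is
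$$n_{c,x}(D)=\dim_\bC\ \cJ((c-\epsilon)D)/\cJ((c-\epsilon)D+\eta x),\qquad 0<\epsilon\ll\eta\ll 1.$$

\begin{thm}\label{thm. KV}
{\rm(Kawamata-Viehweg, \cite{La}-Theorem 9.1.18)} If $M$ is a nef and big $\bQ$-divisor on $X$ whose fractional part has simple normal crossing support, then $H^i(X,\cO_X(K_X+\lceil M\rceil))=0$ for $i>0$.
\end{thm}

\noindent{\bf Riemann-Roch.} The Todd class $\td(\cF)\in H^*(X,\bQ)$ of a coherent sheaf is multiplicative in short exact sequences, and $\td(\cO_X(L))=Q(L)$ for a divisor $L$. Hence, for an effective divisor $E$,
\begin{equation}\label{eq. td divisor}
\td(\cO_X(L)|_E)=Q(L)/Q(L-E).
\end{equation}
We write $\cT_X$ for the tangent sheaf, $\chi(L)$ for $\chi(X,\cO_X(L))$, and $\int$ for the degree of the top component of a cohomology class.

\begin{thm}\label{thm. HRR}
{\rm(Hirzebruch-Riemann-Roch, \cite{Fu}-Corollary 15.2.1)} For every divisor $L$ on $X$, $\chi(L)=\int e^L\td(\cT_X)$.
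\end{thm}

\section{A degree bound for the jumps}\label{sec. bound}

We return to the notation of the introduction. For a polynomial $f$ on $\bC^n$ and a subspace $V$ with ideal $I_V$, let $\ord_Vf$ be the largest $m$ with $f\in I_V^m$. This is the multiplicity of $f$ at a general point of $V$. Let $R_k(t)$ be the vector space of forms $f$ of degree $k$ such that
\begin{equation}\label{eq. ord}
\ord_Vf>ts(V)-r(V)\qquad\text{for all }V\in\cG-\{0\}.
\end{equation}

\begin{lem}\label{lem. bound}
Let $c\in(0,1)$ and $0<\epsilon\ll1$. If $R_k(c-\epsilon)\ne R_k(c)$ for some $k$, then this holds for $k=a_0$.
\end{lem}

\begin{proof}
A form $f$ of degree $k$ lies in $R_k(c-\epsilon)$ and not in $R_k(c)$ exactly when $\ord_Wf\ge cs(W)-r(W)$ for all $W\in\cG-\{0\}$, with equality for some $W=V$. Given such $f$ and $V$, take a general $p\in V$ and let $u$ be the lowest homogeneous part of $z\mapsto f(p+z)$. If $W\supset V$, the powers of $I_W$ are homogeneous and invariant under translation by $p$, so $\ord_Wu\ge\ord_Wf$. Since $\deg u=\ord_Vf$, we get
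$$\ord_Vu=\deg u=cs(V)-r(V)\le s(V)-r(V).$$
For each $W\in\cG-\{0\}$ not containing $V$, choose a linear form vanishing on $W$ and not on $V$, and multiply $u$ by its power with exponent $\max\{0,s(W)-r(W)\}$. The product satisfies all the inequalities, with equality at $V$, and has degree at most $a_0$. A power of a linear form not vanishing on $V$ raises the degree to $a_0$.
\end{proof}

\section{Riemann-Roch on the canonical log resolution}\label{sec. proof}

\noindent{\bf The canonical log resolution.} We use the following facts about the wonderful model.

\begin{thm}\label{thm. DP}
{\rm(\cite{DP}-3.2, 4.1, 4.2)} Let $\cG$ be any finite set of proper subspaces of $\bC^n$ which contains $0$ and satisfies {\rm(B)}. Let $X$ be the closure of $U=Y-\bigcup_{V\in\cG}\bP(V)$ in $\prod_{W\in\cG}\bP(\bC^n/W)$, with projections $\rho_W$, and let $\rho=\rho_0:X\ra Y$.

{\rm(a)} $X$ is smooth, and $\rho$ is the composition of the blow-ups of the proper transforms of the $\bP(V)$, $V\in\cG-\{0\}$, in order of nondecreasing dimension.

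{\rm(b)} $E=X-U$ is a simple normal crossing divisor. Its irreducible components are the divisors $E_V$, $V\in\cG-\{0\}$, arising from these blow-ups.

{\rm(c)} $E_\cS=\bigcap_{V\in\cS}E_V$ is empty unless $\cS$ is nested.
\end{thm}

By (a), near a general point of $E_V$ the map $\rho$ is the blow-up of $\bP(V)$ alone. Let $r=r(V)$, and take affine coordinates on $Y$ with $\bP(V)=\{x_1=\ldots=x_r=0\}$. Then $\rho$ is given there by
\begin{equation}\label{eq. chart}
x_1=y_1,\qquad x_i=y_1y_i\ \ (1<i\le r),\qquad x_i=y_i\ \ (i>r),
\end{equation}
and $E_V=\{y_1=0\}$. So the order of vanishing along $E_V$ is $\ord_V$, and
$$L_t:=K_{X/Y}-\lfloor t\rho^*D\rfloor=\sum_{V\in\cG-\{0\}}\big(r(V)-1-\lfloor ts(V)\rfloor\big)E_V.$$
Thus $\cJ(tD)$ is defined by the inequalities (\ref{eq. ord}); this is the computation of \cite{Te}.

Let $H$ be the pullback of a general hyperplane of $Y$. We evaluate power series in $H^*(X,\bQ)$ by $c_0\mapsto-H$ and $c_V\mapsto E_V$ for $V\ne0$, and we read integral linear forms in the $c_V$ as divisors. Put
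$$A=\sum_{V\in\cG}a_V(c)c_V,\qquad B=\sum_{V\in\cS_c}c_V.$$
As divisors, $A=a_0H+L_{c-\epsilon}$ and $A-B=a_0H+L_c$.

\begin{lem}\label{lem. chi}
A rational $c\in(0,1)$ is a jumping number of $D$ if and only if $\chi(A)\ne\chi(A-B)$.
\end{lem}

\begin{proof}
We have $H^0(X,\cO_X(kH+L_t))=H^0(Y,\cJ(tD)(k))=R_k(t)$, and these spaces determine $\cJ(tD)$. By Lemma \ref{lem. bound}, $c$ is a jumping number if and only if $\dim R_{a_0}(c-\epsilon)\ne\dim R_{a_0}(c)$. For $t<1$, the divisor $M=(a_0+n)H-t\rho^*D$ is nef and big because $a_0+n>d$, and $K_X+\lceil M\rceil\sim a_0H+L_t$. Theorem \ref{thm. KV} gives $\dim R_{a_0}(t)=\chi(a_0H+L_t)$.
\end{proof}

The theorem now follows from three statements, which are proved below.

\begin{prop}\label{prop. todd}
The image of $T^\emptyset$ in $H^*(X,\bQ)$ is $\td(\cT_X)$.
\end{prop}

\begin{lem}\label{lem. telescope}
For every nested $\cS\subset\cG-\{0\}$,
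$$T^\cS c_\cS\equiv T^\emptyset\prod_{V\in\cS}(1-e^{-c_V})$$
modulo the ideal generated by the $c_{\cS'}$ with $\cS'$ not nested.
\end{lem}

\begin{lem}\label{lem. top}
Let $\Phi\in\bQ[c_V]_{V\in\cG}$ be homogeneous of degree $n-1$. Then $\Phi\equiv(\int\Phi)(-c_0)^{n-1}$ modulo $I$, and $\Phi\in I$ if and only if $\int\Phi=0$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{thm. main}.} The polynomial $\Phi_c$ is the part of degree $n-1$ of $e^A\sum(-1)^{|\cS|+1}T^\cS c_\cS$, the sum being over the nonempty nested $\cS\subset\cS_c$. If $\cS$ is not nested, then $c_\cS$ vanishes in cohomology by Theorem \ref{thm. DP}(c), and so does its multiple $\prod_{V\in\cS}(1-e^{-c_V})$. After applying Lemma \ref{lem. telescope} we may therefore sum over all nonempty subsets:
\begin{align*}
\int\Phi_c&=\int e^A\,T^\emptyset\sum_{\emptyset\ne\cS\subset\cS_c}(-1)^{|\cS|+1}\prod_{V\in\cS}(1-e^{-c_V})\\
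&=\int e^A\,T^\emptyset\,(1-e^{-B})\ =\ \chi(A)-\chi(A-B).
\end{align*}
The last equality is Proposition \ref{prop. todd} with Theorem \ref{thm. HRR}. Lemmas \ref{lem. chi} and \ref{lem. top} finish the proof.\hfill$\Box$

\medskip
\noindent{\bf Nested sets.} All three statements rest on one piece of linear algebra.

\begin{lem}\label{lem. basis}
Let $\cN$ be a nested set containing $0$. There is a basis $e_1,\ldots,e_n$ of $\bC^n$ such that each member of $\cN$ is spanned by some of the $e_i$. For each $i$, the set $\cN_i=\{W\in\cN\ |\ e_i\notin W\}$ is a chain. For $\cS\subset\cN$ and $W\in\cN$,
\begin{equation}\label{eq. count}
d_{\cS,W}=\big|\{\,i\ |\ W\in\cN_i,\text{ and no member of }\cS\cap\cN_i\text{ strictly contains }W\}\big|.
\end{equation}
\end{lem}

\begin{proof}
By descending induction on $V\in\cN$, we find a basis of the annihilator $V^\perp$ which contains a basis of $W^\perp$ for each $W\in\cN$ containing $V$. The minimal members $V_1,\ldots,V_k$ of $\cN$ strictly containing $V$ are pairwise incomparable, hence transversal by (B). So the sum of the $V_j^\perp$ is direct, and the union of their bases extends to a basis of $V^\perp$. Let $(e_i)$ be dual to the basis found for $V=0$. Two incomparable members of $\cN$ are transversal coordinate subspaces, so one of them contains $e_i$. Hence $\cN_i$ is a chain. Both sides of (\ref{eq. count}) count the $e_i$ which lie in $W^\cS$ and not in $W$.
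\end{proof}

\noindent{\bf Proof of Proposition \ref{prop. todd}.} Let $\cF\subset\bC^n\otimes\cO_X(H)$ be the sheaf of sections $v$ which satisfy, for all $V\in\cG-\{0\}$, the condition
\begin{equation}\tag{$*_V$}
v\bmod V\ \text{ vanishes on }E_V.
\end{equation}
The differential of $\rho$ embeds $\cT_X(-\log E)$, the bundle of vector fields tangent to all the $E_V$, as a subsheaf of $\rho^*\cT_Y$. We claim that its preimage $\cF'$ in the Euler sequence
$$0\ra\cO_X\ra\bC^n\otimes\cO_X(H)\ra\rho^*\cT_Y\ra0$$
is $\cF$. The sheaf $\cF'$ is locally free, being an extension of $\cT_X(-\log E)$ by $\cO_X$. So membership in $\cF'$, like membership in $\cF$, can be tested outside a set of codimension two. Over $U$ there is no condition. In the chart (\ref{eq. chart}), the fields $y_1\partial_{y_1},\partial_{y_2},\ldots,\partial_{y_{n-1}}$ generate the same sheaf as
$$y_1\partial_{x_1},\ldots,y_1\partial_{x_r},\ \partial_{x_{r+1}},\ldots,\partial_{x_{n-1}}.$$
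This is the sheaf of sections of $\rho^*\cT_Y$ whose values on $E_V$ are tangent to $\bP(V)$, and its preimage is defined by $(*_V)$. The claim follows. From the exact sequence
$$0\ra\cT_X(-\log E)\ra\cT_X\ra\bigoplus_{V\ne0}\cO_X(E_V)|_{E_V}\ra0$$
and (\ref{eq. td divisor}), we get $\td(\cT_X)=\td(\cF)\prod_{V\ne0}Q(c_V)$.

To compute $\td(\cF)$, start from $\bC^n\otimes\cO_X(H)$, whose Todd class is $Q(h_0)^n=P_0^\emptyset$, and impose the conditions $(*_V)$ one at a time, in order of nondecreasing dimension. Let $\cF_{<V}$ be the sheaf reached just before imposing $(*_V)$, and put
$$\cL=\cO_X\Big(H-\sum_{0\ne W\subsetneq V}E_W\Big)=\cO_X(h_V+c_V).$$
If $v$ is a section of $\cF_{<V}$, then $v\bmod V$ already vanishes on $E_W$ for $0\ne W\subsetneq V$. So it is a section of $(\bC^n/V)\otimes\cL$. Restriction to $E_V$ gives a map
$$\cF_{<V}\longrightarrow(\bC^n/V)\otimes\cL|_{E_V},$$
whose kernel is defined by $(*_V)$.

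This map is surjective. Indeed, let $y\in E_V$, and apply Lemma \ref{lem. basis} to the nested set $\cN=\{W\ |\ y\in E_W\}\cup\{0\}$. Let $\tau$ generate $\cL\subset\cO_X(H)$ near $y$, and let $e_i\notin V$. If a nonzero $W\in\cN$ precedes $V$, then either $e_i\in W$, or $W$ and $V$ lie in the chain $\cN_i$. In the second case $W\subsetneq V$, so $\tau$ vanishes on $E_W$ as a section of $\cO_X(H)$. In both cases $e_i\otimes\tau$ satisfies $(*_W)$. Hence the $e_i\otimes\tau$ with $e_i\notin V$ are sections of $\cF_{<V}$ near $y$, and their images generate the target.

By (\ref{eq. td divisor}), imposing $(*_V)$ therefore multiplies the Todd class by
$$\big(Q(h_V)/Q(h_V+c_V)\big)^{r(V)}=P_V^\emptyset/Q(c_V).$$
Taking the product over $V$ gives $\td(\cT_X)=\prod_{V\in\cG}P_V^\emptyset=T^\emptyset$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lem. telescope}.} It suffices to show, for each nested $\cN$ containing $0$, that the two sides become equal when we set $c_W=0$ for all $W\notin\cN$. If $\cS\not\subset\cN$, both become zero. Suppose $\cS\subset\cN$. The factors $P_W^\cS$ with $W\notin\cN$ become $1$. In the other factors, use (\ref{eq. count}) to distribute the exponents $d_{\cS,W}$ among the indices $i$.

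Fix $i$ and write $\cN_i$ as $0=W_0\subsetneq\ldots\subsetneq W_k$. Every member of $\cN$ contained in $W_l$ belongs to $\cN_i$, so $h_{W_l}+c_{W_l}=h_{W_{l-1}}$ for $l\ge1$. Let $W_j$ be the last member of the chain which lies in $\cS\cup\{0\}$. The index $i$ is counted in $d_{\cS,W}$ exactly for $W=W_j,\ldots,W_k$, so it contributes
$$Q(h_{W_j})\prod_{l=j+1}^k\frac{Q(h_{W_l})}{Q(h_{W_{l-1}})}=Q(h_{W_k}).$$
Thus $T^\cS$ becomes
$$\prod_{i=1}^nQ(h_{\max\cN_i})\prod_{W\in\cN-(\cS\cup\{0\})}Q(c_W).$$
The same holds for the empty set, so $T^\cS$ and $T^\emptyset/\prod_{V\in\cS}Q(c_V)$ become equal. Finally, $c_V/Q(c_V)=1-e^{-c_V}$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lem. top}.} Since $\int(-c_0)^{n-1}=1$, it is enough to show that $I$ vanishes in cohomology and that $c_0^{n-1}$ spans the quotient by $I$ in degree $n-1$.

We have seen that the non-nested $c_\cS$ vanish. The pullbacks of the linear forms vanishing on $W$ have fixed divisor $\sum_{0\ne W'\subset W}E_{W'}$, so $h_W$ is the pullback of the hyperplane class under $\rho_W$. For $V\supsetneq W$ we have $\rho_W(E_V)\subset\bP(V/W)$, as one sees at a general point of $E_V$. So in (\ref{eq. relations}), $c_\cS$ is the class of $E_\cS$, and $\rho_W$ maps $E_\cS$ into $\bP(W^\cS/W)$, which has dimension $d_{\cS,W}-1$. Hence (\ref{eq. relations}) vanishes too.

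Order the monomials lexicographically, with $c_W>c_{W'}$ when $W\supsetneq W'$. The leading monomial of (\ref{eq. relations}) is $c_\cS c_W^{d_{\cS,W}}$. The quotient by $I$ is spanned by the monomials divisible neither by one of these nor by a non-nested $c_\cS$. The indices occurring in such a monomial form, together with $0$, a nested set $\cN$. For $W\in\cN$, taking $\cS=\{V\in\cN\ |\ V\supsetneq W\}$ shows that the exponent of $c_W$ is less than $d_{\cN,W}$. By (\ref{eq. count}), $\sum_{W\in\cN}d_{\cN,W}=n$. So the monomial has degree at most $n-|\cN|$, and degree $n-1$ forces $\cN=\{0\}$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm. inner}.} Put $t=c-\epsilon$. The first assertion does not involve $\cG$, so to prove it we may apply Theorem \ref{thm. DP} to $L(\cA)\cup\{0,V_x\}-\{\bC^n\}$, which is closed under intersection. Thus we assume $V_x\in\cG$ throughout. The ideal of $x$ pulls back to $\cO_X(-F)$ with $F=E_{V_x}$, and $s(V_x)=d$. So $\cJ(tD+\eta x)$ is cut out in $\cJ(tD)$ by the single condition
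$$\ord_xf>td+\eta-(n-1).$$
If $cd\notin\bZ$, this is equivalent to (\ref{eq. ord}) for $V_x$. If $V_x\notin L(\cA)$, it follows from (\ref{eq. ord}) for $C=\bigcap_{W\in\cA}W$, because $\ord_xf\ge\ord_Cf$, $s(C)=d$ and $r(C)\le n-2$. In both cases $n_{c,x}(D)=0$.

If $cd\in\bZ$, the two ideals are $\rho_*\cO_X(L_t)$ and $\rho_*\cO_X(L_t-F)$, and their quotient is supported at $x$. So for $k\gg0$,
$$n_{c,x}(D)=h^0(kH+L_t)-h^0(kH+L_t-F).$$
The class $H-F=h_{V_x}$ is nef, being pulled back from $\bP(\bC^n/V_x)$. Hence Theorem \ref{thm. KV} applies to $M=(k+n)H-t\rho^*D$ and to $M-\eta F$, and we may replace $h^0$ by $\chi$. By Theorem \ref{thm. HRR}, Proposition \ref{prop. todd} and Lemma \ref{lem. telescope},
$$n_{c,x}(D)=\int e^{kH+L_t}\,T^\emptyset\,(1-e^{-F})=\int e^{kH+L_t}\,T^{\{V_x\}}c_{V_x}.$$
Since $H\cdot F=0$, we may drop $kH$. As $L_t=\sum_{V\ne0}a_V(c)E_V$, Lemma \ref{lem. top} gives the formula.\hfill$\Box$

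\section{Examples}\label{sec. examples}

The first example uses the identity $\int\Phi_c=\int e^A(1-e^{-B})T^\emptyset$ obtained above. The other two justify Remark \ref{rem. compare}. For a hyperplane $W\in\cA$ we have $h_W\in I$, so $P_W^\emptyset$ equals $1$ in cohomology.

\medskip
\noindent(a) Let $D$ consist of $d\ge2$ distinct lines through a point $x\in\bP^2$, and take $\cG$ maximal. With $F=E_{V_x}$ we have $T_1^\emptyset=(3H-F)/2$, $HF=0$ and $\int F^2=-1$. For $c\in(0,1)$, the set $\cS_c$ is empty unless $c=k/d$ with $k\in\bZ$. In that case $B=F$ and $A=a_0H+(2-k)F$, so
$$\int\Phi_c=\int F\Big(A-\frac F2+\frac{3H-F}{2}\Big)=k-1.$$
We recover the known jumping numbers $2/d,\ldots,(d-1)/d$.

\medskip
\noindent(b) Let $D\subset\bP^4$ be given by $z_1z_2(z_1+z_2)z_3z_4(z_3+z_4)=0$. Let $\cG$ consist of $0$, the six hyperplanes, $V_1=\{z_1=z_2=0\}$ and $V_2=\{z_3=z_4=0\}$. By (\ref{eq. ord}), $\cJ(\frac13D)=\cO_Y$, so $c=1/3$ is not a jumping number. The set $\cS_c=\{V_1,V_2\}$ is nested and is not a chain. Write $E_i=E_{V_i}$ and $h_i=H-E_i$. Then $A=2H+E_1+E_2$, and (\ref{eq. relations}) gives
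$$h_i^2=H^3E_i=HE_1E_2=0.$$

We compute with the series of \cite{Bu}, read literally. For $\cS=\{V_1\}$ the series has image $Q(H)^3Q(h_1)^2$. Since $e^{-h_1}Q(h_1)^2=1$, this set contributes $\int e^{3H+E_2}Q(H)^3E_1=0$. The set $\{V_2\}$ also contributes $0$. For $\cS=\{V_1,V_2\}$ we have $V_1+V_2=\bC^5$, so there are no factors with $V=\bC^5$, and the series has image $Q(H)^6$. This set contributes
$$-\frac12\int(E_1+E_2)^2E_1E_2=-\int E_1^2E_2^2=-1.$$
The literal criterion would thus make $1/3$ a jumping number. Definition \ref{def. T} gives instead $T^{\{V_1,V_2\}}=Q(H)Q(h_1)^2Q(h_2)^2$, and with it all three contributions vanish.

\medskip
\noindent(c) Let $D$ be the union of two lines in $\bP^2$ meeting at $x$, and let $\cG=\cA\cup\{0\}$. Then $V_x$ lies in $L(\cA)$ and not in $\cG$. The ideal $\cJ((1-\epsilon)D)$ is trivial, while $\cJ((1-\epsilon)D+\eta x)$ is the ideal of $x$. So $n_{1,x}(D)=1$, and the condition $V_x\notin\cG$ alone does not force the inner jumping multiplicities to vanish.

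\end{document}
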